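\documentclass[aps,prd,eqsecnum,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ub}[1]{\underline{#1}}
\newcommand{\Pminus}{{\cal P}^-}
\newcommand{\Pfree}{{\cal P}_0^-}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An ordered light-front coupled-cluster method:\\
cancellation of divergences and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The light-front coupled-cluster method truncates the operator $T$ in $e^T$ rather than Fock space. We show that this does not remove uncanceled divergences once the source can recoil. In four-dimensional quenched scalar Yukawa theory, a logarithm of the cutoff survives at every truncation rank $N$. We then replace $e^T$ by an exponential ordered in imaginary light-front time, which has the same unknown functions and remains exact for a static source. One sector-independent mass counterterm makes the new equations finite at every rank and every coupling $g$. For $|g|$ up to the lighter mass $m$, we prove that they have solutions which converge to a normalizable eigenstate. The error in the form factor is at most a constant times $|g/m|^{2N+2}$, uniformly in the cutoff and the momentum transfer. We also prove weak-coupling convergence of the original method in two dimensions.
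\end{abstract}

\maketitle

\section{Introduction}

The light-front coupled-cluster (LFCC) method of Chabysheva and Hiller~\cite{LFCC,Hiller} approximates an eigenstate of a field theory without limiting the number of constituents. For a charged particle $\chi$ dressed by neutral bosons $\varphi$, the state is an infinite sum
\[
|\psi\rangle=\psi_0|\chi\rangle+\psi_1|\chi\varphi\rangle
+\psi_2|\chi\varphi\varphi\rangle+\cdots .
\]
If the sum is cut off, the particle in the last sector has no self-energy to cancel its mass counterterm. One remedy lets the bare parameters depend on the sector~\cite{SecDep}. In scalar Yukawa theory this has been carried out numerically with up to four constituents~\cite{Li}. The LFCC method instead takes $|\psi\rangle\propto e^T|\phi\rangle$, with $|\phi\rangle$ a valence state, and keeps the terms of $T$ that add at most $N$ particles. We call $N$ the rank. The aims are that divergences cancel at each rank and that the approximation improve as the rank grows.

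References~\cite{LFCC,Hiller} treat a static-source model~\cite{BHM}, for which the rank-one state is exact. Rank-one equations have since been formulated for QED~\cite{QED} and solved for two-dimensional $\phi^4$ theory~\cite{phi4}. The work closest to ours is that of Usselman, Chabysheva, and Hiller~\cite{UCH}. They compare ranks one and two numerically in quenched scalar Yukawa theory, and argue from perturbation theory that a solution exists at weak coupling. They work in two dimensions in order to set renormalization aside. The error estimates of Ref.~\cite{CCmath} for the many-body method~\cite{CC} concern a fixed number of fermions and commuting cluster operators. We know of no proof that either aim is met in a field theory with recoil.

We examine both aims in four-dimensional quenched scalar Yukawa theory. The first fails for $e^T$ at every rank (Theorem~\ref{th:div}). An ordered exponential achieves it at every rank and coupling (Theorem~\ref{th:finite}). In an explicit, cutoff-independent range of couplings, the ordered method converges geometrically for the counterterm, the wave functions, and the form factor (Theorems~\ref{th:conv} and \ref{th:ff}). In two dimensions the original method converges as well (Theorem~\ref{th:2d}).

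Our coordinates are Dirac's~\cite{Dirac}, with $p^\pm=E\pm p_z$ and $\ub p=(p^+,\vec p_\perp)$. A state of mass $M$ satisfies
\[
\Pminus|\psi\rangle=P^-|\psi\rangle,\qquad P^-=(M^2+P_\perp^2)/P^+ .
\]

Several ingredients are borrowed. The ordered exponential has the form of the Dyson series for a wave operator~\cite{GML}, with the interaction replaced by an unknown operator. Lindgren~\cite{Lindgren} modified the exponential for noncommuting cluster operators in a different way, by normal ordering. The splitting of the one-loop operator in Eq.~(\ref{eq:split}) follows the treatment of Nelson-type Hamiltonians by Lampart and Schmidt~\cite{LS}.

\section{Ordered light-front coupled-cluster method}
\label{sec:method}

Let $\Pfree$ be the free Hamiltonian with physical masses, and let $T=T_1+\cdots+T_N$, where $T_n$ adds $n$ particles. Suppose that each term raises the free light-front energy, as it does for stable constituents. With $T(s)=e^{s\Pfree}Te^{-s\Pfree}$, we replace $e^T$ by
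\begin{equation}\label{eq:Omega}
\Omega=\sum_{k\ge0}\int_{s_1<\cdots<s_k<0}ds_1\cdots ds_k\,
T'(s_k)\cdots T'(s_1).
\end{equation}
If successive factors raise the energy by $E_1,\ldots,E_k$, the integrals replace the weight $1/k!$ by
\[
\prod_{i=1}^k\frac{E_i}{E_1+\cdots+E_i}.
\]
Equivalently, $\Omega=1+T+\cdots$ is fixed recursively by
\begin{equation}\label{eq:logder}
[\Pfree,\Omega]=[\Pfree,T]\,\Omega .
\end{equation}
When the last emission is very hard, $E_k\to\infty$, the weight tends to that of the first $k-1$ factors. A self-energy loop therefore enters with its full strength. In $e^T$ it enters with relative strength $1/k$, and the other orderings must supply the rest.

Let $\Pi_N$ project onto the sectors with at most $N$ added particles. The valence and auxiliary equations are $\Pi_N(\Omega^{-1}\Pminus\Omega-P^-)|\phi\rangle=0$. Since $\Omega^{\pm1}$ never lowers the particle number, they are equivalent to
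\begin{equation}\label{eq:CC}
\Pi_N(\Pminus-P^-)\,\Omega|\phi\rangle=0 .
\end{equation}
The same holds with $e^T$ in place of $\Omega$.

Fock space is not truncated, and $\Omega$ factorizes over independent subsystems. If the $T'(s)$ commute, then $\Omega=e^T$. This is the case for the solution of the static model in Refs.~\cite{LFCC,Hiller}. There $T(s)$ is a superposition of operators $a_l^\dagger(\ub q)S(\ub q)$, where $S(\ub q)$ lowers the fermion momentum from $\ub p+\ub q$ to $\ub p$ with amplitude $[p^+/(p^++q^+)]^\gamma$. These commute because $S(\ub q)S(\ub q')=S(\ub q+\ub q')$ on one-fermion states. The ordered method is thus also exact for that model at rank one.

For matrix elements we use a bra $\langle\ell|=\langle\ell|\Pi_N$ such that
\begin{equation}\label{eq:left}
\langle\ell|(\Pminus-P^-)\,\dot\Omega|\phi\rangle=0
\end{equation}
for every variation $\dot\Omega$ induced by varying $T_1,\ldots,T_N$. We then take $\langle O\rangle=\langle\ell|O\Omega|\phi\rangle/\langle\ell|\Omega|\phi\rangle$. When $\dot\Omega=\Omega\dot T$, the bra $\langle\ell|\Omega$ is the left eigenvector of Refs.~\cite{LFCC,Hiller}.

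\section{Application to quenched scalar Yukawa theory}

\subsection{Hamiltonian and kernels}

A charged scalar of physical mass $M>0$, created by $c^\dagger$, couples to a neutral scalar of mass $\mu>0$, created by $a^\dagger$. Pair terms are omitted, and
\begin{align*}
\Pminus={}&\int d\ub p\,\frac{M^2+\delta+p_\perp^2}{p^+}\,c^\dagger(\ub p)c(\ub p)
+\int d\ub q\,\frac{\mu^2+q_\perp^2}{q^+}\,a^\dagger(\ub q)a(\ub q)\\
&-g\int\frac{d\ub p\,d\ub q\;\theta(q;p)}{\sqrt{16\pi^3p^+q^+(p^+-q^+)}}
\left[a^\dagger(\ub q)c^\dagger(\ub p-\ub q)c(\ub p)+{\rm h.c.}\right].
\end{align*}
A boson $q$ emitted from a parent $p$ has relative variables $y=q^+/p^+\in(0,1)$ and $\vec\kappa=\vec q_\perp-y\vec p_\perp$. The regulator $\theta$ is 1 for $|\vec\kappa|<\Lambda$ and 0 otherwise. It is boost invariant and independent of spectators. We take $|\phi\rangle=c^\dagger(\ub P)|0\rangle$, hold $M$ fixed, and solve for the counterterm $\delta$. We put $m=\min(M,\mu)$ and $\lambda=g/4\pi$, and use units in which $3m^2/4=1$.

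For a set $X=\{q_1,\ldots,q_n\}$ of bosons, let $\ub p_X=\ub p-\sum_j\ub q_j$. A kernel $f=(f_0,f_1,\ldots)$ is a symmetric, boost-invariant function $f(X;p)$. It represents the operator
\[
\sum_n\frac1{n!}\int d\ub p\prod_{j=1}^n\frac{d\ub q_j}{\sqrt{\pi q_j^+}}
\sqrt{\frac{p_X^+}{p^+}}\,f(X;p)\,
a^\dagger(\ub q_1)\cdots a^\dagger(\ub q_n)\,c^\dagger(\ub p_X)c(\ub p).
\]
On states of unit charge, the operator product has the kernel
\[
(f*f')(X;p)=\sum_{Y\subseteq X}f(X\setminus Y;p_Y)\,f'(Y;p).
\]
Power series in kernels refer to this product. When $p$ is omitted, we take $p^+=1$ and $\vec p_\perp=0$. The bosons then have momenta $(x_j,\vec k_j)$, and the charged particle has $x_0=1-\sum x_j$ and $\vec k_0=-\sum\vec k_j$.

With $m_0=M$, $m_j=\mu$ for $j\geq1$, and $[dq]=d\ub q/(\pi q^+)$, define
\begin{gather*}
D(X)=x_0\Big[\sum_{j=0}^n\frac{m_j^2+k_j^2}{x_j}-M^2\Big],\qquad
w(X)=\sum_{j=0}^n\frac{x_0}{x_j},\\
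(Af)(X)=\int[dq]\,\theta(q;p_X)\,f(X\cup q).
\end{gather*}
Let $t$ be the kernel of $T$, and let $u=1+v$ be that of $e^T$ or $\Omega$. Equation~(\ref{eq:CC}), multiplied by $x_0$, becomes
\begin{equation}\label{eq:L}
\Pi_NLu=0,\qquad Lu\equiv(D+\delta)u-\lambda\,\theta*u-\lambda Au .
\end{equation}
The operator $L$ is symmetric under the pairing
\[
\langle f,f'\rangle=\sum_n\frac1{n!}\int\prod_j[dq_j]\,f_nf_n' ,
\]
and the squared Fock norm of the state is $\langle\bar u,x_0u\rangle$.

The function $D$ increases with each mass, and $\sum_{j=0}^n1/x_j\ge4$ for $n\ge1$. Hence, in our units,
\begin{equation}\label{eq:Dlow}
D(X)\ge x_0\sum_{j=0}^n\frac{1+k_j^2}{x_j}\ge w(X)\ge1
\qquad(X\ne\emptyset).
\end{equation}
Light-front energies add, so that, with $(y,\vec\kappa)$ taken relative to $p_X$,
\begin{equation}\label{eq:add}
D(X\cup q)=(1-y)D(X)+D(q;p_X),\qquad
D(q;p_X)=\frac{\kappa^2+\Delta}{y},
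\end{equation}
where $\Delta=(1-y)\mu^2+y^2M^2\ge1$.

In an emission followed by an absorption, the absorbed boson is either the one just emitted or another. This gives
\begin{equation}\label{eq:split}
AD^{-1}(\theta*f)=(I_\Lambda-\Sigma+K)f,
\end{equation}
with
\begin{align*}
I_\Lambda&=\int[dq]\,\frac{\theta(q)}{D(q)}=\ln\Lambda^2+O(1),\\
\Sigma(X)&=\int[dq]\,\theta(q;p_X)\left[\frac1{D(q;p_X)}-\frac1{D(X\cup q)}\right],\\
(Kf)(X)&=\sum_{i\in X}\int[dq]\,
\frac{\theta(q;p_X)\,\theta(q_i;p_Y)\,f(Y)}{D(X\cup q)},
\qquad Y=(X\cup q)\setminus i .
\end{align*}
The $\vec\kappa$ integral and Jensen's inequality give
\begin{equation}\label{eq:Sigma}
0\le\Sigma\le\int_0^1dy\,\ln[1+y(1-y)D]\le\ln(1+D/6).
\end{equation}

\subsection{Divergence of the ordinary exponential}

Define the tree kernel $\tau$ by $\tau_0=1$ and $\tau_n=D^{-1}(\theta*\tau_{n-1})$. On bounded sets of momenta, $\tau_n$ is independent of $\Lambda$ once $\Lambda$ is large.

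\begin{theorem}\label{th:div}
Let $u=e^t$, at any rank $N\ge1$. The power-series solution of (\ref{eq:L}) about the free state has
\[
u_n=\lambda^n\tau_n+\lambda^{n+2}u_n'+\cdots\qquad(1\le n\le N).
\]
As $\Lambda\to\infty$, $u_n'$ remains bounded for $n<N$, but
\[
u_N'=-\frac{R_N}{D}\ln\Lambda^2+O(1),\qquad
R_N=\left[\frac{\tau\ln\tau}{\tau-1}\right]_N .
\]
The function $R_N$ is nonzero on an open set of momenta.
\end{theorem}

\begin{proof}
Write $\ln u=v-v*h$, where $h=v/2-v^2/3+\cdots$. The condition $t_{N+1}=0$ says that $u_{N+1}=(v*h)_{N+1}$. Now
\[
A(v*h)=(Av)*h+C,
\]
where $C$ collects the terms in which the absorbed boson belongs to $h$. Put $\sigma=Du-\lambda\,\theta*u$. In sectors up to $N$, Eq.~(\ref{eq:L}) reads $\lambda Av=\sigma+\delta u$. We use this on both sides of the last display, together with $u*(1-h)=t/(1-e^{-t})$. The result, exact at any coupling, is
\begin{equation}\label{eq:Todd}
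\sigma_N+\delta\left[\frac{t}{1-e^{-t}}\right]_N
=(\sigma*h)_N+\lambda C_N .
\end{equation}

Division by $D$ in (\ref{eq:L}) determines each order in $\lambda$ from lower ones. It gives the stated form of $u_n$, together with $\delta=\lambda^2I_\Lambda+\cdots$. By (\ref{eq:split}),
\[
\sigma_n=\lambda^{n+2}(K-\Sigma)\tau_n+\cdots\qquad(n<N).
\]
We claim that $\Sigma\tau_n$, $K\tau_n$, and the coefficient of $\lambda^{N+1}$ in $C_N$ are bounded independently of $\Lambda$.

Let $\beta=y/(1+\kappa^2)\le1$. By (\ref{eq:add}), any product of tree kernels is bounded by a sum over emission orders of products of $\beta$, one factor for each boson. In particular, $\Sigma\tau_n\le D\tau_n\le n!$.

In $K\tau_n$ and $C_N$, the emission of the absorbed boson $q$ is always followed by that of another boson. Let $j$ be the next one. At fixed $q^+$, recoil gives $\vec\kappa_q=\vec q_\perp-\vec c$ and $\vec\kappa_j=y_j\vec q_\perp-\vec c\,'$, with $\vec c$ and $\vec c\,'$ independent of $\vec q_\perp$. We bound the other factors by 1 and use the Schwarz inequality in $\vec q_\perp$:
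\[
\int[dq]\,\beta_q\beta_j\le\int\frac{dq^+}{q^+}\,y_q\le1 .
\]
This proves the claim. The statements about $u_n'$ now follow from (\ref{eq:Todd}) and $Du_n=\lambda\,\theta*u_{n-1}+\sigma_n$.

To evaluate $R_N$, take $\vec k_j=0$ and $x_j=(1-\varepsilon)\varepsilon^{j-1}$, and let $\varepsilon\to0$. Each denominator in a product of tree kernels has the form
\[
p'^+\sum_{j\in Y}\frac{\mu^2}{x_j}+\Big(1-\frac{p'^+}{p^+}\Big)M^2\ \ge1,
\]
where $p$ and $p'$ are the charged momenta before and after the emission of $Y$. For the emission order $1,2,\ldots,N$, every denominator tends to $M^2$. In any other order, some $j$ precedes some $i<j$. Just after $j$ is emitted, $p'^+\ge x_i\ge x_j/\varepsilon$, and that denominator diverges.

Thus every product $\tau_{n_1}*\cdots*\tau_{n_k}$ with $\sum n_i=N$ tends to $M^{-2N}$. In the limit we may replace $\tau$ by $1/(1-z)$, which turns $\tau\ln\tau/(\tau-1)$ into $-z^{-1}\ln(1-z)$. Its coefficient of $z^N$ gives
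\[
R_N\to\frac{M^{-2N}}{N+1}\ne0 .
\]
Continuity of $R_N$ completes the proof.
\end{proof}

In this region a fraction $1/(N+1)$ of the counterterm is left uncanceled. A redefinition of $g$ cannot absorb it. For $N\ge2$ that would make $u_1'$ divergent, and for $N=1$ the divergence has the shape $1/D^2$ rather than $1/D$. The proof also applies to a Pauli--Villars boson of mass $\Lambda$ in place of the cutoff. A heavier boson only increases $D$, and again $I_\Lambda=\ln\Lambda^2+O(1)$.

For $N=1$ the second term of (\ref{eq:Todd}) is $\delta\,t_1/2$. It is visible in Eq.~(3.9) of Ref.~\cite{UCH}, where it is finite, and has an analog in Eq.~(3.13) of Ref.~\cite{QED}. For a static source, $C$ diverges too and supplies the missing part of the self-energy. Recoil makes $C$ finite.

No other power series $1+T+cT^2+\cdots$ serves in both cases. At rank one the factor $1/2$ becomes $1-c$, so cancellation requires $c=1$, whereas the exact static state requires $c=1/2$.

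\subsection{Cancellation for the ordered exponential}

In terms of kernels, Eq.~(\ref{eq:logder}) is $Du=(Dt)*u$. Write
\[
Dt=\lambda\theta+\eta,\qquad \delta=\lambda^2I_\Lambda+\epsilon,
\qquad \zeta=(\epsilon,\eta_1,\ldots,\eta_N).
\]
The state is then determined by $\zeta$ through
\begin{equation}\label{eq:G}
u=1+Gu,\qquad Gf=D^{-1}[(\lambda\theta+\eta)*f].
\end{equation}
We insert this into $Au$ and use (\ref{eq:split}). The terms in $I_\Lambda$ cancel in every sector, leaving $Lu=\zeta-\Phi(\zeta)$. The ordered equations are therefore
\begin{equation}\label{eq:Phi}
\zeta=\Pi_N\Phi(\zeta),\qquad
\Phi(\zeta)=\lambda^2(K-\Sigma)v+\lambda AD^{-1}(\eta*u)-\zeta*v .
\end{equation}
For example, at rank one and $\Lambda=\infty$, the vertex function $\Gamma=Dt_1$ obeys
\begin{align*}
\Gamma(q)=\lambda&+\lambda\int[dq']\,
\frac{\Gamma(q;p_{q'})\,\Gamma(q')}{D(q,q')\,D(q')}\\
&-\lambda\frac{\Gamma(q)}{D(q)}\int[dq']\,\Gamma(q';p_q)
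\left[\frac1{D(q';p_q)}-\frac1{D(q,q')}\right].
\end{align*}

We must show that the remaining integrals converge, with bounds that do not grow with the number of bosons. We use a norm that is $L^1$ in the longitudinal variables and $L^{3/2}$ in the transverse ones. For $\rho>0$, let
\[
|f_n|_x=\Big(\int\prod_{j=1}^n\frac{d^2k_j}{\pi}\,|f_n|^{3/2}\Big)^{2/3},
\qquad
\|f\|=\sum_n\frac{\rho^n}{n!}\int\prod_{j=1}^n\frac{dx_j}{x_j}\,|f_n|_x .
\]
Put $r=D/w\ge1$, with $r(\emptyset)=1$, and define
\[
\|f\|_w=\|f/w\|,\qquad \|f\|_r=\|r^{1/6}f\| .
\]
Thus $\|f\|_w\le\|f\|\le\|f\|_r$.

\begin{lemma}\label{lem}
For every $\rho>0$ and $\Lambda\le\infty$,
\begin{align*}
&{\rm(a)}\quad \|f*f'\|\le\|f\|\,\|f'\|,\qquad
\|f*f'\|_w\le\|f\|_w\|f'\|;\\
&{\rm(b)}\quad \|D^{-1}(\theta*f)\|_r\le4^{2/3}\rho\,\|f\|;\\
&{\rm(c)}\quad \|D^{-1}f\|_r\le\|f\|_w,\qquad
\|AD^{-1}f\|_w\le\rho^{-1}\|f\|_w\qquad(f_0=0);\\
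&{\rm(d)}\quad \|(K-\Sigma)f\|_w\le7\,\|f\|_r .
\end{align*}
In each fixed sector, the operators in (b)--(d) differ from their $\Lambda=\infty$ values by $O(\Lambda^{-1/6})$ in these norms.
\end{lemma}

\begin{proof}
(a) In each term of $f*f'$, refer the momenta of $X\setminus Y$ to $p_Y$. This preserves $dx/x$ and acts on the transverse momenta as a shear, so the norm factorizes. The number of subsets $Y$ matches the factorials. For the second bound, use $w(X)\ge w(X\setminus Y;p_Y)$.

(b) For the emitted boson, $w\ge1/y$ and $D\ge(1+\kappa^2)/y$. Hence
\[
r^{1/6}/D\le y(1+\kappa^2)^{-5/6}.
\]
Its transverse norm is $4^{2/3}y$, which we integrate with $dy/y$.

(c) The first bound follows from $r^{1/6}/D\le1/w$. For the second, fix the longitudinal momenta of a nonempty set $Y$, and for $j\in Y$ put
\[
\nu_j=\frac{1/x_j}{\sum_{i\in Y}1/x_i},\qquad
\omega_j=1+\Big(1-\frac1w\Big)k_j^2+\frac{k_0^2}{w},
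\]
where $w$ and $\vec k_0$ belong to $Y$. Then $\sum_j\nu_j=1$, and
\begin{equation}\label{eq:nu}
w(Y\setminus j)=1+(x_0+x_j)\sum_{i\in Y\setminus j}\frac1{x_i}\ge\frac1{\nu_j},
\qquad
\sum_j\nu_j\omega_j\le r(Y).
\end{equation}
The last inequality is (\ref{eq:Dlow}) divided by $w$.

With the other boson momenta fixed, $\omega_j\ge1+|\vec k_j-\vec c\,|^2$ for some $\vec c$. For $1/3<b\le2/3$ it follows that $\int\omega_j^{-3b}\,d^2k_j/\pi\le1/(3b-1)$. H\"older's inequality in $\vec k_j$, followed by the concavity of $z^{2/3}$ and $z^{3b/2}$, gives
\begin{align}
\sum_{j\in Y}\nu_j\Big|\int\frac{d^2k_j}{\pi}\,|f|\Big|_x
&\le(3b-1)^{-1/3}\sum_{j\in Y}\nu_j\,|\omega_j^bf|_x\nonumber\\
&\le(3b-1)^{-1/3}\,|r(Y)^bf|_x .\label{eq:key}
\end{align}
This remains true if $f$ also depends on bosons outside $Y$, whose transverse momenta are included in the norms.

In $\|Af\|_w$, symmetrize over the absorbed boson. This replaces $1/n!$ by $\sum_j1/(n+1)!$. Equations~(\ref{eq:nu}) and (\ref{eq:key}) with $b=2/3$ give $\|Af\|_w\le\rho^{-1}\|r^{2/3}f\|$. Since $r^{2/3}/D\le1/w$, part (c) follows.

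(d) In $Kf$, denote the absorbed boson by $j\in Y$ and the intermediate set by $Z=Y\cup i$. By symmetry, the sum over $i\in X$ becomes a sum over $j\in Y$ in the norm. Also,
\[
1/w(Z\setminus j)\le\nu_j(Z)\le\nu_j(Y).
\]
We apply (\ref{eq:key}) with $b=1/2$ to $f(Y)/D(Z)$. By (\ref{eq:add}), with $y$ the fraction of boson $i$ relative to $p_Y$,
\[
\Big(\int\frac{d^2k_i}{\pi}\,D(Z)^{-3/2}\Big)^{2/3}
\le(2y)^{2/3}\,[(1-y)\,r(Y)]^{-1/3}.
\]
Therefore
\[
\|Kf\|_w\le2\int_0^1\frac{dy}{[y(1-y)]^{1/3}}\;\|f\|_r\le4.2\,\|f\|_r .
\]
From (\ref{eq:Sigma}), $w\geq1$, and $\ln z\le(6/e)z^{1/6}$, we have
\[
\Sigma/w\le\ln(1+r/6)\le2.3\,r^{1/6}.
\]
These two bounds prove (d).

It remains to estimate the parts removed by the cutoff. In (b), the region $\kappa>\Lambda$ contributes $O(\Lambda^{-1/3})$.

In (c), let $(y,\vec\kappa)$ describe boson $j$ relative to $p_{Y\setminus j}$. Then $w(Y)\le w(Y\setminus j)/y$, so that
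\[
\frac{w(Y)}{w(Y\setminus j)D(Y)}\le\frac1{1+\kappa^2}.
\]
The $L^3$ norm of the right side over $\kappa>\Lambda$ is $O(\Lambda^{-4/3})$, and a fixed sector has finitely many $j$.

In $K$, if either vertex exceeds the cutoff, then $D(Z)\ge\Lambda^2$ and $1/D(Z)\le\Lambda^{-1/6}D(Z)^{-11/12}$. We repeat the estimate with $b=5/12$. The $\vec k_i$ norm is now at most a constant times $y^{2/3}[(1-y)r(Y)]^{-1/4}$, which again leaves $r^{1/6}$.

Finally, the removed part of $\Sigma/w$ is at most $\ln(1+r/6\Lambda^2)\le6(r/\Lambda^2)^{1/6}$.
\end{proof}

\begin{theorem}\label{th:finite}
For every finite rank and every coupling, $\Pi_N\Phi$ is a polynomial in $\zeta$ whose coefficients are bounded multilinear maps in the norm $\|\cdot\|_w$. They converge in norm as $\Lambda\to\infty$. Any solution of (\ref{eq:Phi}) at $\Lambda=\infty$ with an invertible Jacobian is a limit of solutions of the regulated equations.
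\end{theorem}

\begin{proof}
Only $u_0,\ldots,u_N$ enter $\Pi_N\Phi$, and $\Pi_Nu=\Pi_N\sum_{k\le N}G^k1$. Every coefficient is thus a finite composition of the maps in Lemma~\ref{lem}, acting on finitely many sectors. The last statement follows from the implicit function theorem.
\end{proof}

\subsection{Convergence}

For $g\neq0$ define
\[
\rho_1=7|\lambda|,\qquad\rho_2=\frac1{16|\lambda|},\qquad
\xi=\frac{\rho_1}{\rho_2}=112|\lambda|^2=\frac{28}{3\pi^2}\frac{|g|^2}{m^2}.
\]
The numerical factor is less than $0.95$, so $|g|\le m$ implies $\xi<1$. A superscript will denote the rank, and $N=\infty$ means no truncation.

\begin{theorem}\label{th:conv}
Let $\xi<1$, $1\le N\le\infty$, $\Lambda\le\infty$, and $\rho_1\le\rho\le\rho_2$. Then (\ref{eq:Phi}) has exactly one solution $\zeta^N$ with $\|\zeta^N\|_w\le1/25$, and iteration from $\zeta=0$ converges to it. The solution is independent of $\rho$ and analytic in $g$. At $\rho=\rho_1$,
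\begin{equation}\label{eq:rate}
\|\zeta^N-\zeta^\infty\|_w\le8|\lambda|^2\xi^{N+1},\qquad
\|u^N-u^\infty\|_r\le13|\lambda|^2\xi^{N+1}.
\end{equation}
In particular, the error in $\delta$ is at most $8|g/4\pi|^2\xi^{N+1}$. The limits $N\to\infty$ and $\Lambda\to\infty$ exist in these norms and commute.
\end{theorem}

\begin{proof}
We have $|\lambda|\rho\le1/16$, $|\lambda|/\rho\le1/7$, and $7|\lambda|^2\le1/16$. On the ball $\|\zeta\|_w\le1/25$, Lemma~\ref{lem} gives
\[
\|Gf\|_r\le\Big(\frac{4^{2/3}}{16}+\frac1{25}\Big)\|f\|\le\frac15\|f\| .
\]
Hence $\|u\|_r\le5/4$ and $\|v\|_r\le1/4$. A variation $\dot\zeta$ induces $\dot u=(1-G)^{-1}D^{-1}(\dot\eta*u)$, with $\|\dot u\|_r\le\frac{25}{16}\|\dot\zeta\|_w$. Applying the lemma to each term of $\Phi$, we find
\begin{align}
\|\Phi(\zeta)\|_w&\le\frac74|\lambda|^2+\frac37\|\zeta\|_w<\frac1{25},
\label{eq:self}\\
\|\Phi'(\zeta)\|&\le\frac37+\frac{25}{16}
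\Big(\frac1{16}+\frac1{175}+\frac1{25}\Big)<\frac35 .\label{eq:lip}
\end{align}
Thus $\Pi_N\Phi$ is a contraction of the ball.

The ball for $\rho_2$ lies inside all the others, so the fixed points agree. The value $\rho=\sqrt7/4$ is admissible on the whole complex disk $\xi<1$. The iterates are analytic there and converge uniformly, which proves analyticity.

Equation~(\ref{eq:self}) at $\rho_2$ gives $\|\zeta^\infty\|_w\le\frac{49}{16}|\lambda|^2$. At $\rho_1$ it follows that
\[
\|(1-\Pi_N)\zeta^\infty\|_w\le\tfrac{49}{16}|\lambda|^2\xi^{N+1}.
\]
Moreover,
\[
\zeta^\infty-\zeta^N=(1-\Pi_N)\zeta^\infty
+\Pi_N[\Phi(\zeta^\infty)-\Phi(\zeta^N)].
\]
By (\ref{eq:lip}), the error is at most $5/2$ times the first term. This and the bound on $\dot u$ prove (\ref{eq:rate}).

For finite $N$, Theorem~\ref{th:finite} and (\ref{eq:lip}) show that $\zeta^N$ converges as $\Lambda\to\infty$. So does $u^N$, because the cutoff estimate for Lemma~\ref{lem}(b) is the same in every sector. Since (\ref{eq:rate}) is uniform in $\Lambda$, the two limits commute.
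\end{proof}

\subsection{Normalization and form factor}

We now construct the bra (\ref{eq:left}). For a kernel $f$, let
\begin{equation}\label{eq:ell}
z^N=[1-\Pi_N\Phi'(\zeta^N)]^{-1}\Pi_Nf,\qquad \ell^N(f)=(z^N)_0 .
\end{equation}
By (\ref{eq:lip}), $|\ell^N(f)|\le\frac52\|f\|_w$. Differentiation of $Lu=\zeta-\Phi(\zeta)$ gives $L\dot u+\dot\epsilon\,u=(1-\Phi')\dot\zeta$. Therefore
\begin{equation}\label{eq:ellprop}
\ell^N(u^N)=1,\qquad\ell^N(L\dot u)=0
\end{equation}
for all variations within rank $N$. The bra is the functional $f\mapsto\ell^N(x_0f)$.

In the frame where the photon has $Q^+=0$~\cite{DrellYan}, the current $J^+$ acts by the shift
\[
(U_Qf)(x_j,\vec k_j)=f(x_j,\vec k_j+x_j\vec Q_\perp),
\]
which preserves $\|\cdot\|$. The approximate form factor is
\[
F^N(Q^2)=\frac{\ell^N(x_0U_Qu^N)}{\ell^N(x_0u^N)} .
\]
The denominator equals $1-\ell^N((1-x_0)v^N)$, so its modulus is at least $3/8$. At every rank, $F^N(0)=1$.

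\begin{theorem}\label{th:ff}
Let $g$ be real, $\xi<1$, and $\Lambda\le\infty$. The solution $u=u^\infty$ of the untruncated equations has finite Fock norm, and $F^\infty$ is its exact form factor,
\[
F^\infty(Q^2)=\frac{\langle u,x_0U_Qu\rangle}{\langle u,x_0u\rangle}.
\]
There is a numerical constant $C_0$, independent of $N$, $\Lambda$, $Q$, $g$, and the masses, such that
\[
|F^N(Q^2)-F^\infty(Q^2)|\le C_0\,\xi^{N+1}.
\]
\end{theorem}

\begin{proof}
From (\ref{eq:ell}),
\begin{align*}
z^\infty-z^N={}&(1-\Pi_N)z^\infty+\Pi_N\Phi'(\zeta^N)(z^\infty-z^N)\\
&+\Pi_N[\Phi'(\zeta^\infty)-\Phi'(\zeta^N)]z^\infty .
\end{align*}
The second derivative of $u$ is bounded by $2(5/4)^3$, so Lemma~\ref{lem} bounds $\Phi''$ on the ball by a numerical constant. We take norms at $\rho_1$, estimate the first term from the norm at $\rho_2$, and use (\ref{eq:lip}) and (\ref{eq:rate}) for the other two. This gives
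\begin{equation}\label{eq:ellrate}
|\ell^\infty(f)-\ell^N(f)|\le{\rm const}\cdot\xi^{N+1}\,\|f\|_w\big|_{\rho=\rho_2}.
\end{equation}
Apply this to $f=x_0U_Qu$, whose norm is at most $5/4$. The remaining difference $\ell^N(x_0U_Q(u-u^N))$ is bounded by (\ref{eq:rate}). With the lower bound on the denominators, this proves the error estimate.

To identify the limit, first let $\Lambda$ be finite. By the duality of $L^1(L^{3/2})$ and $L^\infty(L^3)$, there is a kernel $l$ such that $\ell^\infty(f)=\langle l,f\rangle$, with absolute convergence whenever $\|f\|_w<\infty$.

Let $f$ be bounded, with compact support in the interior of a sector $n\ge1$. Then $f=\dot u$ for the variation
\[
\dot\eta=[Df-(\lambda\theta+\eta)*f]*u^{-1}.
\]
This has finite norm, because $\|\theta\|_w<\infty$ and $\|u^{-1}\|\le4/3$. By (\ref{eq:ellprop}) and the symmetry of $L$, we obtain $(Ll)_n=0$ for $n\ge1$.

The difference $d=l-l_0u$ therefore satisfies
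\[
d_0=0,\qquad Dd_n=(\lambda\,\theta*d+\lambda Ad-\delta\,d)_n\quad(n\ge1).
\]
At $\rho=\sqrt7/4$, both $u$ and $l$ are analytic in $\lambda$ in their respective spaces. At finite $\Lambda$, the operators in this equation map each space continuously into locally integrable kernels, so we may compare Taylor coefficients. Since $\delta=O(\lambda^2)$, each coefficient of $d$ vanishes if all lower ones do. Hence $l=l_0u$.

For finite $N$, Theorem~\ref{th:finite} shows that $\ell^N$ converges in norm as $\Lambda\to\infty$. By (\ref{eq:ellrate}) and Theorem~\ref{th:conv}, $l$ and $u$ converge in every sector. Thus $l=l_0u$ holds at $\Lambda=\infty$ as well.

Finally, $1=\ell^\infty(u)=l_0\langle u,u\rangle$, with absolute convergence. So $l_0\ne0$ and $\langle u,x_0u\rangle\le\langle u,u\rangle<\infty$. The formula for $F^\infty$ follows.
\end{proof}

\subsection{The ordinary exponential in two dimensions}

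For the theory of Ref.~\cite{UCH}, we drop the transverse variables and set $\theta=1$, $[dq]=dq^+/q^+$, and $\lambda=g/\sqrt{4\pi}$. No regulator is needed.

\begin{theorem}\label{th:2d}
In two dimensions let $u=e^t$, and suppose that
\[
\xi_2\equiv64|\lambda|^2=\frac{256}{9\pi}\frac{|g|^2}{m^4}<1 .
\]
At $\rho=8|\lambda|$, Eq.~(\ref{eq:L}) has exactly one solution with $\|t\|\le1/4$ for every $1\le N\le\infty$, and
\[
\|t^N-t^\infty\|\le\xi_2^{N+1},\qquad
|\delta^N-\delta^\infty|\le\tfrac3{32}m^2\,\xi_2^{N+1}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem}(a) is unchanged. From $1/D\le y$ and the first inequality of (\ref{eq:nu}),
\[
\|D^{-1}(\theta*f)\|\le\rho\|f\|,\qquad\|Af\|_w\le\|f\|/\rho .
\]
The valence equation is $\delta=\lambda(At)_0$. The others are $t=\Pi_N\Psi(t)$, with
\[
\Psi(t)=D^{-1}(1-\Pi_0)\left[\lambda\,\theta*e^t+(\lambda A-\delta)(e^t-1)\right]
-(e^t-1-t).
\]
For $8|\lambda|\le\rho\le1/(8|\lambda|)$, this series is majorized term by term by
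\[
\psi(R)=\tfrac18e^R+\tfrac18(1+R)(e^R-1)+e^R-1-R,\qquad R=\|t\| .
\]
Since $\psi(1/4)<1/4$ and $\psi'(1/4)<3/4$, the map $\Pi_N\Psi$ is a contraction of the ball. Comparing the two extreme values of $\rho$, as in Theorem~\ref{th:conv}, gives
\[
\|t^N-t^\infty\|\le4\,\|(1-\Pi_N)t^\infty\|\le\xi_2^{N+1}.
\]
The error in $\delta$ is at most $1/8$ of this, in units of $3m^2/4$.
\end{proof}

\section{Summary}

Keeping every Fock sector does not by itself cancel the divergences of a truncated calculation. In the static model of Refs.~\cite{LFCC,Hiller}, all emission orders contribute to the self-energy. Recoil suppresses those in which the hard boson is not emitted last, and $e^T$ then leaves the divergent term in Eq.~(\ref{eq:Todd}) at every rank.

The ordered exponential (\ref{eq:Omega}) uses the same unknown functions and retains the exact static solution. In four-dimensional quenched scalar Yukawa theory, one sector-independent counterterm makes its equations finite at every rank and coupling. For $|g|\le m$, the errors in the counterterm and the form factor are bounded by multiples of $|g/m|^{2N+4}$ and $|g/m|^{2N+2}$, with constants independent of the rank and the cutoff.

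The convergence theorems are weak-coupling results. For equal masses, $|g|\le m$ means $g^2/(16\pi M^2)\le1/(16\pi)$, well below the couplings studied numerically in Ref.~\cite{Li}. We have not proved existence or convergence at stronger coupling. The definition of $\Omega$ extends to particles with spin and to several valence constituents. Theories such as QED have further divergences, whose cancellation remains to be examined.

\begin{thebibliography}{99}

\bibitem{LFCC} S.S. Chabysheva and J.R. Hiller, Phys. Lett. B {\bf 711}, 417 (2012), arXiv:1103.0037.

\bibitem{Hiller} J.R. Hiller, ``A light-front coupled-cluster method for quantum field theories,'' arXiv:1206.6057.

\bibitem{SecDep} R.J. Perry, A. Harindranath, and K.G. Wilson, Phys. Rev. Lett. {\bf 65}, 2959 (1990); V.A. Karmanov, J.-F. Mathiot, and A.V. Smirnov, Phys. Rev. D {\bf 77}, 085028 (2008).

\bibitem{Li} Y. Li, V.A. Karmanov, P. Maris, and J.P. Vary, ``Ab initio approach to the non-perturbative scalar Yukawa model,'' arXiv:1504.05233.

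\bibitem{BHM} S.J. Brodsky, J.R. Hiller, and G. McCartor, Phys. Rev. D {\bf 58}, 025005 (1998); O.W. Greenberg and S.S. Schweber, Nuovo Cimento {\bf 8}, 378 (1958).

\bibitem{QED} S.S. Chabysheva and J.R. Hiller, ``An application of the light-front coupled-cluster method to the nonperturbative solution of QED,'' arXiv:1203.0250.

\bibitem{phi4} B. Elliott, S.S. Chabysheva, and J.R. Hiller, Phys. Rev. D {\bf 90}, 056003 (2014).

\bibitem{UCH} A. Usselman, S.S. Chabysheva, and J.R. Hiller, ``Convergence of the light-front coupled-cluster method in quenched scalar Yukawa theory,'' arXiv:1903.02413.

\bibitem{CCmath} R. Schneider, Numer. Math. {\bf 113}, 433 (2009); S. Kvaal, A. Laestadius, and T. Bodenstein, arXiv:2003.06796.

\bibitem{CC} F. Coester, Nucl. Phys. {\bf 7}, 421 (1958); F. Coester and H. K\"ummel, Nucl. Phys. {\bf 17}, 477 (1960).

\bibitem{Dirac} P.A.M. Dirac, Rev. Mod. Phys. {\bf 21}, 392 (1949).

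\bibitem{GML} F.J. Dyson, Phys. Rev. {\bf 75}, 486 (1949); M. Gell-Mann and F. Low, Phys. Rev. {\bf 84}, 350 (1951).

\bibitem{Lindgren} I. Lindgren, Int. J. Quantum Chem. Symp. {\bf 12}, 33 (1978).

\bibitem{LS} J. Lampart and J. Schmidt, ``On Nelson-type Hamiltonians and abstract boundary conditions,'' arXiv:1803.00872.

\bibitem{DrellYan} S.D. Drell and T.-M. Yan, Phys. Rev. Lett. {\bf 24}, 181 (1970); S.J. Brodsky and S.D. Drell, Phys. Rev. D {\bf 22}, 2236 (1980).

\end{thebibliography}

\end{document}
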